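\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Inverse scattering for the ultradiscrete KdV equation\\ without decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an inverse scattering transform for the ultradiscrete Korteweg de Vries (udKdV) equation over $\R$, for initial states that need not have finite support or even decay. It covers every state of mean density less than $1/2$. We show that the admissible initial potentials are in bijection with an explicit set of spectral data, and that the solution is given at all times by a single max-plus formula, in general involving infinitely many solitons. For states that tend to zero, however slowly, we also prove that the Darboux undressing converges to a soliton-free background, from which the solution can be rebuilt.
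\end{abstract}

\section{Introduction}

The box and ball system (BBS) of Takahashi and Satsuma \cite{TS} is the restriction to binary values of a piecewise linear limit of the discrete KdV equation \cite{TTMS}, now called the udKdV equation. For finitely many balls its initial value problem is solved by an ultradiscrete tau function \cite{KSY,MIT}, and for periodic states by an ultradiscrete theta function \cite{KS}.

With integer or real values the solitons move over a background \cite{H,KMT,GNN}. An inverse scattering scheme for this situation was proposed in \cite{W1,W2} and established for real states of finite support by Nimmo, Gilson and Willox \cite[Theorem 9.1]{NGW}. They remove a heaviest soliton by a Darboux transformation, repeat until a background is reached, and then restore the solitons with Nakata's vertex operator \cite{N1}. Finite support is essential to this argument. Without it the undressing need not end, and it may be impossible to begin it, since there need not be a heaviest soliton.

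Less is known for states of infinite extent. Croydon, Sasada and Tsujimoto \cite{CST}, extending the binary theory of \cite{CKST}, proved existence and uniqueness for real states of mean density less than $1/2$. Their solution is obtained by iterating a version of Pitman's transformation, one time step at a time. In the binary case the dynamics is linearised by the slot decomposition of Ferrari, Nguyen, Rolla and Wang \cite{FNRW}. Recently Armend\'ariz, Blanc, Ferrari and Gabrielli \cite{ABFG} extended that decomposition to a bijection between continuous zig-zag walks and point configurations, leaving the dynamics for later work. Special families of non-decaying solutions were constructed in \cite{K,N2}.

Our main result, Theorem~\ref{thm:main}, is that for every admissible real state, in particular for every state considered in \cite{CST}, the solution has the $T$-function
\begin{equation}\label{eq:main}
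T^t_i=\max_{\eps}\Big(f\big(i-t-2\textstyle\sum_j\eps_j\big)+\displaystyle\sum_j\eps_j(i-\phi_j-\omega_jt)-\sum_{j,k}\eps_j\eps_k\min(\omega_j,\omega_k)\Big).
\end{equation}
Here $\omega_j>1$ and $\phi_j$ are masses and phases, $f$ describes what travels at speed 1, and $\eps$ runs over the finitely supported vectors with $\eps_j\in\{0,1\}$ if $\phi_j>0$ and $\eps_j\in\{0,-1\}$ if $\phi_j\le0$. We show how to compute these data, prove that they are unique, and determine exactly which data occur. Theorem~\ref{thm:decay} adds that if the state tends to zero, then $f$ can be undressed completely, possibly in infinitely many steps. For finite support this gives the theorem of \cite{NGW}, with the reconstruction in closed form. To our knowledge, neither a formula for the general solution nor a spectral transform was previously available for real states of infinite support.

Several ingredients come from earlier work. The path encoding is that of \cite{CST}, and admissibility is a real analogue of the subcritical condition of \cite{CKST}. The finite case of Sections~\ref{sec:data} and~\ref{sec:direct} is a real version of the Toda description of the BBS \cite{NTT} and of 10-elimination (see \cite{MIT}). We regard the change of variable in Section~\ref{sec:sep} as a relative of the direct approach to finitely supported states in \cite{GNN}. Finally, a static bijection of the kind in Proposition~\ref{prop:bij} is proved in \cite{ABFG}, whose $\mathcal T$-finiteness condition is, up to conventions, the existence of our cuts at $t=0$. We give a different proof, because we need to identify the inverse map with a $T$-function and to describe the data for which it exists at all times.

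Section~\ref{sec:eq} defines the admissible states. Section~\ref{sec:data} introduces the spectral data, and Section~\ref{sec:sep} shows that \eqref{eq:main} is a solution. The direct problem is solved in Section~\ref{sec:direct}, and the infinite undressing is treated in Section~\ref{sec:undress}. Section~\ref{sec:cauchy} contains the main theorems and two examples. No proof relies on an outside result.

\section{The udKdV equation on the whole line}\label{sec:eq}

By a \emph{solution} of udKdV we mean a real solution, for all $(i,t)\in\Z^2$, of
\begin{equation}\label{eq:udkdv}
U^{t+1}_i=\min(1-U^t_i,C^t_i),\qquad C^t_{i+1}=C^t_i+U^t_i-U^{t+1}_i.
\end{equation}
No boundary condition is imposed on $C$. For finite support, $C^t_i=\sum_{j<i}(U^t_j-U^{t+1}_j)$ gives the usual update rule. The second equation says that there is a \emph{potential} $s^t_i$, unique up to a constant, with
\[
s^t_{i+1}-s^t_i=\tfrac12-U^t_i,\qquad s^{t+1}_i-s^t_i=C^t_i-\tfrac12 .
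\]
Thus an initial potential $s^0$ is an initial state $U^0$ together with one real constant. Put
\[
h^t_i=s^t_i+s^t_{i+1},\qquad m^t_i=s^t_{i+1}+s^{t+1}_{i+1}.
\]
Then $h^t_i-h^t_{i-1}=1-U^t_{i-1}-U^t_i$ and $h^{t+1}_i=m^t_{i-1}+m^t_i-h^t_i$. Since $1-U^t_i-U^{t+1}_i=m^t_i-m^t_{i-1}$ and $C^t_i-U^{t+1}_i=m^t_i-h^t_i$, the first equation of \eqref{eq:udkdv} reads
\begin{equation}\label{eq:m}
m^t_i=\max(m^t_{i-1},h^t_i).
\end{equation}
Under the substitution
\begin{equation}\label{eq:sT}
s^t_i=T^{t+1}_i-T^t_i+\tfrac12(i-t)-\tfrac14,\qquad U^t_i=T^t_{i+1}+T^{t+1}_i-T^t_i-T^{t+1}_{i+1},
\end{equation}
equation \eqref{eq:m} becomes the bilinear equation
\begin{equation}\label{eq:bil}
T^{t+2}_{i+1}+T^t_i=\max(T^{t+1}_{i+1}+T^{t+1}_i,\;T^{t+2}_i+T^t_{i+1}-1).
\end{equation}
The reflection $s^t_i\mapsto-s^{-t}_{1-i}$, which sends $h^t_i$ to $-h^{-t}_{-i}$, preserves solutions.

Suppose that $h_i\to\pm\infty$ as $i\to\pm\infty$, and let $M_i=\max_{j\le i}h_j$ and $I_i=\min_{j\ge i}h_j$. At either end of $\Z$ the three statements
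\begin{equation}\label{eq:ratio}
M_i/h_i\to1,\qquad I_i/h_i\to1,\qquad M_i/I_i\to1
\end{equation}
are equivalent. The third implies the others since $I_i\le h_i\le M_i$. If the first holds, write $I_i=h_j$ with $j\ge i$. Then $j$ tends to the same end as $i$, and $M_i-I_i\le M_j-h_j=o(|I_i|)$. The second is treated symmetrically.

\begin{defn}
A state, or its potential, is \emph{admissible} if $h_i\to\pm\infty$ as $i\to\pm\infty$ and \eqref{eq:ratio} holds at both ends.
\end{defn}

If the averages of $U_i$ over $[0,n]$ and $[-n,0]$ have limits $\rho_\pm<\frac12$, then $h_i/i\to1-2\rho_\pm$ and the state is admissible. This covers all decaying states, as well as step-like, periodic, almost periodic and (almost surely) stationary ergodic states of density less than $\frac12$. Part (ii) below shows that admissibility is exactly the condition under which the boundary behaviour of $h$ persists.

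\begin{prop}\label{prop:unique}
\begin{enumerate}
\item An admissible initial state has at most one solution, and this solution is admissible at every time.
\item If a solution satisfies $h^t_i\to\pm\infty$ as $i\to\pm\infty$ for every $t$, then it is admissible.
\end{enumerate}
\end{prop}
\begin{proof}
Consider a solution with $h^t_i\to\pm\infty$ at some time $t$, and omit this superscript. By \eqref{eq:m}, $m_i=\max(c,M_i)$ with $c=\lim_{i\to-\infty}m_i$. If $c$ were finite, then $h^{t+1}_i\to+\infty$ as $i\to-\infty$, whereas $h^{t+1}_i\le m^{t+1}_0$ for $i\le0$. Hence $m_i=M_i$. This determines $s^{t+1}$ and gives
\begin{equation}\label{eq:step}
h^{t+1}_i=M_{i-1}+(M_i-h_i),
\end{equation}
where the bracket vanishes unless $M_i=M_{i-1}$.

(i) If $s^t$ is admissible, \eqref{eq:step} gives $h^{t+1}_i/M_{i-1}\to1$. Also $h^{t+1}_j\ge M_{i-1}$ for $j\ge i$, with equality at the first $j\ge i$ for which $h_j\ge M_{i-1}$. Thus $I^{t+1}_i=M_{i-1}$ and $s^{t+1}$ is admissible. Negative times follow by reflection.

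(ii) Suppose that $M_i-h_i\ge d>0$, and let $j$ be the first index after $i$ with $h_j\ge M_i$. By \eqref{eq:step}, $h^{t+1}_i\ge M_i+d$ and $h^{t+1}_j=M_i$, so that
\[
M^{t+1}_j\ge M^t_i+d,\qquad M^{t+1}_j-h^{t+1}_j\ge d .
\]
Moreover $j\to-\infty$ with $i$, since $M_{j-1}=M_i$. If \eqref{eq:ratio} failed at $-\infty$ at time 0, we could take $d=\eta|M^0_i|$, with fixed $\eta>0$, along a sequence $i\to-\infty$. After $t\ge1/\eta$ steps we would have $M^t_j\ge0$ along a sequence $j\to-\infty$, a contradiction. The other end follows by reflection.
\end{proof}

\section{Spectral data}\label{sec:data}

\subsection{Definitions}
\emph{Soliton data} are a finite or countable multiset $D=\{(\omega_j,\phi_j)\}_{j\in J}$ in $(1,\infty)\times\R$. We write
\[
\ell_j=\omega_j-1,\qquad J_+=\{j:\phi_j>0\},\qquad J_-=\{j:\phi_j\le0\}.
\]
Let $E(D)$ be the set of vectors $\eps$ described after \eqref{eq:main}, and put $n(\eps)=\sum_j\eps_j$. We use $a_+=\max(a,0)$, and $\chi(\cdot)$ is 1 or 0 according as its argument is true or false.

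\begin{defn}
$D$ is \emph{locally finite} if for each $y>0$ only finitely many $j$ have $|\phi_j|\le y\omega_j$. It is \emph{admissible} if for each $y>0$ there are finite sets $K_\pm\subset J_\pm$ such that
\begin{equation}\label{eq:adm}
|\phi_j|>y\,\omega_j+2\sum_{k\in K_\pm}(\omega_k-\omega_j)_+\qquad\text{for all }j\in J_\pm\setminus K_\pm .
\end{equation}
\end{defn}

\begin{rem}\label{rem:stable}
Finite data are admissible, and so is $\{(j,j^2):j\ge2\}$, which has no heaviest soliton. Admissible data are locally finite. Admissibility survives the addition or deletion of finitely many pairs, and any change of the $\phi_j$ by $O(\omega_j)$. Indeed, only finitely many indices are added, deleted or change side. For large $y$ the old ones among them lie in $K_+\cup K_-$, and we put the new ones there. Both sides of \eqref{eq:adm} then change by at most $c\,\omega_j$, with $c$ independent of $y$.
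\end{rem}

\begin{defn}
A \emph{slow part} is a function $f:\Z\to\R\cup\{-\infty\}$, finite precisely on an interval with at least two points (its domain), such that the numbers
\[
b_k=k+f(k-1)-f(k+1)\qquad(k\text{ interior to the domain})
\]
are weakly increasing, and each bounded set contains $b_k$ for only finitely many $k$. It is \emph{compatible} with $D$ if its domain is unbounded above whenever $J_+$ is finite, and unbounded below whenever $J_-$ is finite. \emph{Spectral data} $(D,f)$ consist of admissible soliton data and a compatible slow part, the latter modulo an additive constant.
\end{defn}

Put $B_k=f(k+1)+f(k-1)-2f(k)$. Then $b_{k+1}-b_k=1-B_k-B_{k+1}$, so that monotonicity of $b$ is the condition $B_k+B_{k+1}\le1$ for a state to move at speed 1. If the domain has endpoints, we extend $b$ by $-\infty$ on the left and by $+\infty$ on the right. Define $\lambda(x)=k$ for $b_k\le x<b_{k+1}$. Every weakly increasing right-continuous $\lambda:\R\to\Z$ arises in this way, and it determines $f$ up to one constant on the even integers and one on the odd integers.

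\subsection{The soliton part of the $T$-function}
For locally finite $D$ define
\[
\tau^t_n=\max_{n(\eps)=n}\Big(-\sum_j\eps_j(\phi_j+\ell_jt)-Q(\eps)\Big),\qquad G^t(x)=\max_n(nx+\tau^t_n),
\]
where $Q(\eps)=\sum_{j,k}\eps_j\eps_k\min(\ell_j,\ell_k)$ and an empty maximum is $-\infty$. With $N(u)=\sum_{\ell_j\ge u}\eps_j$ we have
\begin{equation}\label{eq:Q}
Q(\eps)=\int_0^\infty N(u)^2du\ge0,\qquad \sum_j\eps_j\ell_j=\int_0^\infty N(u)\,du .
\end{equation}
If $\eps_j\ne0$, then $\eps_j(x-\phi_j-\ell_jt)\le|x|+|t|\ell_j-|\phi_j|$, which tends to $-\infty$ with $j$, uniformly for bounded $(x,t)$. The maxima are therefore attained. Moreover, on a bounded set of $(x,t)$, $G$ is unchanged if $D$ is replaced by any sufficiently large finite part of it. Let $g^t$ be the right derivative of $G^t$, and put $\nu^t=g^t+g^{t+1}$.

\begin{prop}\label{prop:G}
For locally finite $D$ and all $t\in\Z$:
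\begin{enumerate}
\item $g^{t+1}\le g^t\le g^{t+2}+1$;
\item $G^t+G^{t+2}\ge2G^{t+1}$, with equality wherever $g^t=g^{t+2}$;
\item all jumps of $\nu^t$ are equal to $1$.
\end{enumerate}
\end{prop}
\begin{proof}
The statements are local, so we may assume that $D$ is finite. The inequality in (ii) is convexity in $t$. Put $p^t_n=\tau^t_{n-1}-\tau^t_n$, with $p^t_n=-\infty$ for $n\le-|J_-|$ and $p^t_n=+\infty$ for $n>|J_+|$. If each $\tau^t$ is concave in $n$, then $g^t=n$ on $[p^t_n,p^t_{n+1})$, and (i), (ii) together are equivalent to
\begin{equation}\label{eq:toda}
p^t_n\le p^{t+1}_n\le p^{t+2}_n\le p^t_{n+1},\qquad p^{t+2}_n<p^t_{n+1}\ \Longrightarrow\ \tau^t_n+\tau^{t+2}_n=2\tau^{t+1}_n .
\end{equation}
Allow $\ell_j=0$ for the moment. Then $D$ can be built from the empty set, heaviest solitons first, by two moves.

\emph{Insertion} adjoins a pair with $\ell=0$ and phase $\phi$. It replaces $\tau^t$ by its max-plus convolution with a two-term sequence, which preserves concavity. It adds to $G^t$ the function $(x-\phi)_+$ if $\phi>0$, or $(\phi-x)_+$ if $\phi\le0$. As this does not depend on $t$, it preserves (i) and (ii).

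\emph{Growth} increases every $\ell_j$ by $u>0$. It subtracts $u(nt+n^2)$ from $\tau^t_n$ and adds $u(t+2n-1)$ to $p^t_n$. This preserves \eqref{eq:toda}, and hence concavity.

This proves (i) and (ii). The last move is a growth, so the finite $p$'s satisfy $p^t_n<p^{t+1}_n<p^t_{n+1}$, which is (iii).
\end{proof}

By (i), $g^t=\lceil\nu^t/2\rceil$ and $g^{t+1}=\lfloor\nu^t/2\rfloor$. Define
\[
S^t(x)=x+2G^{t+1}(x)-2G^t(x),\qquad W^t(x)=\tfrac12\big(S^t(x)+S^{t+1}(x)\big)=x+G^{t+2}(x)-G^t(x).
\]
Then $S^t$ has slope $(-1)^{\nu^t}$ and $W^t$ has slope 0 or 1. By (ii),
\begin{equation}\label{eq:W}
W^{t-1}\le S^t\le W^t,\qquad W^t=S^t\ \text{ wherever $W^t$ has slope }1 .
\end{equation}
We write $S_D=S^0$. For finite $D$ its corners are $z_{2n-1}=p^0_n$ and $z_{2n}=p^1_n$, and the two moves act by
\begin{equation}\label{eq:moves}
\text{growth: }\ z_k\mapsto z_k+ku,\qquad\text{insertion: }\ \nu^0(x)\mapsto\nu^0(x)+2\chi(\phi\le x)-2\chi(\phi\le0).
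\end{equation}

\begin{lem}\label{lem:norm}
For locally finite $D$ we have $\nu^0(0)=0$, and $S_D(0)=0<S_D(x)$ for all $x>0$.
\end{lem}
\begin{proof}
Let $0\le x<\inf_{J_+}\phi_j$ and $|t|\le1$. Every term $\eps_j(x-\phi_j)$ is at most 0, and $N^2+tN\ge0$ for integer $N$. So \eqref{eq:Q} gives $G^t(x)=0$. Hence $\nu^0(x)=0$ and $S_D(x)=W^{-1}(x)=x$ for these $x$. Finally $S_D\ge W^{-1}$, and $W^{-1}$ is weakly increasing.
\end{proof}

\section{Superposition of solitons and slow part}\label{sec:sep}

The lattice sites will now be recovered by merging the moving corners of $S^t$ with the fixed points $b_k$. Let $D$ be locally finite and let $f$ be compatible with it. The function $\nu^t$ is unbounded above (below) exactly when $J_+$ ($J_-$) is infinite. Hence $\nu^t+\lambda$ is unbounded in both directions, and we may define
\[
x^t_i=\min\{x:\nu^t(x)+\lambda(x)\ge i-t\}.
\]
These points tend to $\pm\infty$ with $i$, and $S^t$ is affine on each interval $[x^t_{i-1},x^t_i]$. Put
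\[
\beta(k)=f(k)-\tfrac14k^2,\qquad F_r(x)=\max_{k\equiv r\ (\mathrm{mod}\ 2)}\big(\beta(k)+\tfrac12kx\big),\qquad R=2(F_1-F_0).
\]
The bracket increases by $x-b_k$ when its argument passes from $k-1$ to $k+1$. Therefore, if $b_l\le x\le b_{l+1}$, the maxima over the two parity classes are attained at $l$ and $l+1$.

\begin{prop}\label{prop:sol}
The maximum in \eqref{eq:main} is attained, and $T$ satisfies \eqref{eq:bil}. Moreover,
\begin{equation}\label{eq:hU}
h^t_i=S^t(x^t_i),\qquad U^t_i=\tfrac12+(-1)^{i-t}R(x^t_i).
\end{equation}
\end{prop}
\begin{proof}
Put $\sigma^t_i=T^t_i-\frac14(i-t)^2$, so that $s^t_i=\sigma^{t+1}_i-\sigma^t_i$. Since $\omega_j=1+\ell_j$, formula \eqref{eq:main} says that
\begin{equation}\label{eq:conv}
\sigma^t_i=\max_n\big(\beta(i-t-2n)+\tau^t_n\big).
\end{equation}
For every $x$, every term here is at most $F_{i-t}(x)+G^t(x)-\frac12(i-t)x$.

Let $x^t_{i-1}\le x\le x^t_i$. Then we can write $i-t-1=k+l$ with $\nu^t(x-)\le k\le\nu^t(x)$ and $\lambda(x-)\le l\le\lambda(x)$. By Proposition~\ref{prop:G}(iii), $k$ is a one-sided value of $\nu^t$ at $x$. So $G^t(x)$ is attained at $n=\lceil k/2\rceil$, and $G^{t+1}(x)$ at $n=\lfloor k/2\rfloor$. Both $i-t-2\lceil k/2\rceil$ and $i-t-1-2\lfloor k/2\rfloor$ belong to $\{l,l+1\}$, and $b_l\le x\le b_{l+1}$. The upper bound is thus attained, with this same $x$, for both $\sigma^t_i$ and $\sigma^{t+1}_i$. Subtracting gives
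\begin{equation}\label{eq:s}
2s^t_i=S^t(x)+(-1)^{i-t}R(x)\qquad(x^t_{i-1}\le x\le x^t_i).
\end{equation}
Taking $x=x^t_i$ in the expressions for $s^t_i$ and $s^t_{i+1}$ proves \eqref{eq:hU}.

By Proposition~\ref{prop:G}(i), $\nu^{t+1}\le\nu^t\le\nu^{t+1}+1$, so $x^{t+1}_i\le x^t_i\le x^{t+1}_{i+1}$. We may therefore use $x=x^t_i$ for $s^{t+1}_{i+1}$ as well, and obtain $m^t_i=W^t(x^t_i)$.

If $W^t$ is constant on $[x^t_{i-1},x^t_i]$, then $m^t_i=m^t_{i-1}\ge h^t_i$. Otherwise it has slope 1 on a subinterval, where it equals $S^t$ by \eqref{eq:W}. In that case $S^t$ has slope 1 on the whole interval, so $W^t-S^t\ge0$ is weakly decreasing there and vanishes at $x^t_i$. Thus $m^t_i=h^t_i\ge m^t_{i-1}$. In both cases \eqref{eq:m} holds.
\end{proof}

\begin{rem}\label{rem:B}
At $x=b_k$ the maximum $F_{k+1}$ is attained at both $k-1$ and $k+1$. Averaging these gives $B_k=\frac12+(-1)^kR(b_k)$. Comparison with \eqref{eq:hU} yields a rule for reading off $B$ from $U^0$: \emph{delete one site at each corner of $S_D$, replace $U_i$ by $1-U_i$ at the sites between a deleted maximum and the next deleted minimum, and keep the other values.}
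\end{rem}

\section{The direct scattering problem}\label{sec:direct}

A \emph{profile} is a continuous function $S:\R\to\R$ with slopes $\pm1$ and locally finitely many corners, such that $S(x)\to\pm\infty$ as $x\to\pm\infty$ and the last zero of $S$ is at $x=0$. Put $I(x)=\min_{x'\ge x}S(x')$. We call $S$ \emph{admissible} if $S(x)/I(x)\to1$ as $|x|\to\infty$.

A potential with $h_i\to\pm\infty$ defines a profile and a sequence of \emph{nodes} $x_i$. Namely, take $x_i-x_{i-1}=|h_i-h_{i-1}|$, interpolate linearly between the values $S(x_i)=h_i$, and translate the last zero to the origin. We have $I(x_i)=I_i$. On $[x_{i-1},x_i]$, either $I(x)=S(x)$ or $I_i=I(x)\le S(x)\le M_i$. Hence the potential is admissible if and only if its profile is.

\subsection{Finitely many corners}
\begin{lem}\label{lem:finite}
The map $D\mapsto S_D$ is a bijection from finite soliton data to profiles with finitely many corners, and $\max(S_D-I)=\max_j\ell_j$ \textup{(}zero for empty $D$\textup{)}.
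\end{lem}
\begin{proof}
The function $S_D$ has slope 1 at both ends, so it is a profile by Lemma~\ref{lem:norm}. Conversely, given a profile with finitely many corners, label them so that $z_0\le0<z_1$, and apply the following procedure.

\begin{quote}
Let each $z_k$ move with velocity $-k$, keeping $S(0)=0$. When corners collide, delete coincident ones in pairs until the rest are distinct. For each deleted pair, record the total elapsed time as $\ell$ and its position as $\phi$. Relabel so that $z_0\le0<z_1$, and continue.
\end{quote}

Every segment between consecutive corners shrinks at unit rate. Since $S(z_0)=z_0$ and $S(z_1)=z_1$, the local minima keep their heights and the local maxima fall at unit rate. The point $z_0$ does not move, and $z_1=S(z_1)\ge S(z_2)>0$. So no corner changes side, and the path remains a profile. Deletions do not alter the path. The number of corners is even, so they all disappear eventually. Until then $\max(S-I)$ decreases at unit rate, so its initial value is the largest recorded $\ell$.

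Read backwards, the procedure is the sequence of moves \eqref{eq:moves} that builds $S_D$ from the recorded data $D$. This proves surjectivity. Applied to a given $S_D$, it undoes the moves that built $S_D$, because all corners are distinct after any growth. It therefore returns $D$, which proves injectivity.
\end{proof}

\subsection{Cuts and truncations}
Let $y\in\R$ and $t\in\Z$. A vector $\delta\in E(D)$ is a \emph{cut at $(y,t)$} if
\begin{equation}\label{eq:cut}
\delta_j=\chi\big(\phi_j\le\gamma(\ell_j)\big)-\chi(\phi_j\le0)\ \text{ for all }j,\qquad\text{where }\ \gamma(u)=y-tu+2\sum_k\delta_k(\ell_k-u)_+ .
\end{equation}
The value $\gamma(\ell_j)$ involves only solitons heavier than $j$. So finite data have exactly one cut at each $(y,t)$. A cut remains a cut when $D$ is restricted to any part containing its support. Hence infinite data have at most one.

\begin{lem}\label{lem:shift}
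Let $D$ be locally finite, with a cut $\delta$ at $(y,t)$, and let $D'=\{(\omega_j,\phi_j-\gamma(\ell_j))\}$. Then, for some constant $c$ and all $n,v$,
\begin{equation}\label{eq:shift}
\tau^{t+v}_{n(\delta)+n}(D)=\tau^v_n(D')-n\gamma(0)-\tfrac12v\big(\gamma(0)-y\big)+c .
\end{equation}
Moreover, $\gamma(0)$ is the last point at which $S^t$ takes the value $y$.
\end{lem}
\begin{proof}
Since $\gamma(\ell_j)=O(\omega_j)$, $D'$ is locally finite. By \eqref{eq:cut}, $\eps'\mapsto\delta+\eps'$ is a bijection from $E(D')$ to $E(D)$. Expand $Q(\delta+\eps')$ and use
\[
t\ell_j+2\sum_k\delta_k\min(\ell_j,\ell_k)=\gamma(0)-\gamma(\ell_j),\qquad 2\sum_k\delta_k\ell_k=\gamma(0)-y
\]
to obtain \eqref{eq:shift}. It follows that $S^t(x)=y+S_{D'}(x-\gamma(0))$, and Lemma~\ref{lem:norm} gives the last statement.
\end{proof}

Let $y>0$. If $D$ has cuts at $(\pm y,0)$, let $D_y$ be the finite part of $D$ formed by their two supports. Let $L(y)$ be the largest $\ell_j$ in $D_y$, or 0 if $D_y$ is empty. For a profile $S$, let $a_\pm(y)$ be the last point at which $S=\pm y$. Let $S^{[y]}$ be the profile that agrees with $S$ on $[a_-(y),a_+(y)]$ and has slope 1 elsewhere. The following lemma is proved in Appendix~\ref{app}.

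\begin{lem}\label{lem:cuts}
\begin{enumerate}
\item If $D$ has cuts at all $(y,0)$, then $D_y$ increases with $y$, it contains every pair with $|\phi_j|<y$, and $(D_{y'})_y=D_y$ for $y\le y'$.
\item If $D$ is finite, then $S_{D_y}=(S_D)^{[y]}$.
\item $D$ is admissible if and only if it has cuts at all $(y,0)$ and $L(y)=o(y)$ as $y\to\infty$. In that case it has cuts at all $(y,t)$.
\end{enumerate}
\end{lem}

\begin{prop}\label{prop:bij}
The map $D\mapsto S_D$ is a bijection from admissible soliton data to admissible profiles. The data of $S$ are the increasing union, over $y$, of the finite data of $S^{[y]}$.
\end{prop}
\begin{proof}
Let $D$ be admissible and put $S=S_D$. By Lemma~\ref{lem:cuts}, $(S_{D_{y'}})^{[y]}=S_{D_y}$ for $y\le y'$. So the points $a_\pm(y)$ of $S_{D_{y'}}$ do not depend on $y'\ge y$. On any bounded interval, $S_{D_{y'}}=S$ for large $y'$. Hence $S=\pm y$ at $a_\pm(y)$ and $S>\pm y$ to the right of this point. It follows that $I(x)\to\pm\infty$ as $x\to\pm\infty$, and that $S^{[y]}=S_{D_y}$. By Lemma~\ref{lem:finite},
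\begin{equation}\label{eq:L}
L(y)=\max\{S(x)-I(x):a_-(y)\le x\le a_+(y)\}.
\end{equation}
On this interval $|I|\le y$, and the interval contains every $x$ with $|I(x)|<y$. Thus $L(y)=o(y)$ is equivalent to $S-I=o(|I|)$, and $S$ is an admissible profile. As $S$ determines each $D_y$, the map is injective.

Conversely, let $S$ be an admissible profile, and let $D(y)$ be the finite data of $S^{[y]}$. Lemmas~\ref{lem:finite} and~\ref{lem:cuts}(ii) give $D(y')_y=D(y)$ for $y\le y'$. Let $D$ be the increasing union of the $D(y)$. The cuts of $D(y')$ at $(\pm y,0)$ are supported in $D(y)$, so they are those of $D(y)$ extended by zero. They are therefore cuts of $D$, and $D_y=D(y)$. Now \eqref{eq:L} holds and gives $L(y)=o(y)$. So $D$ is admissible, and $S_D=\lim_y S_{D_y}=S$.
\end{proof}

\section{Undressing a decaying slow part}\label{sec:undress}

Solitons of mass at most 1 are still contained in $f$. On a state that moves at speed 1, the undressing of \cite{NGW} deletes two neighbouring values of maximal sum. We normalise this step so that it can be repeated infinitely often. In this section $f$ is finite on $\Z$, and $B_k\to0$ as $|k|\to\infty$.

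\begin{lem}\label{lem:one}
Suppose that $\omega=\max_k(B_k+B_{k+1})>0$ is attained at $k=q$. There are $\widehat f:\Z\to\R$, $\phi\in\R$ and $e=\pm1$ such that the second differences $\widehat B$ of $\widehat f$ are obtained from $B$ by deleting $B_q$ and $B_{q+1}$, and
\begin{equation}\label{eq:one}
f(k)=\max\big(\widehat f(k),\ \widehat f(k-2e)+e\,\omega(k-\phi)-\omega\big).
\end{equation}
Moreover $\widehat f(0)=f(0)$, and the maximum is always attained by a term in which the argument of $\widehat f$ has modulus at most $|k|$.
\end{lem}
\begin{proof}
The reflection $k\mapsto-k$ reduces $q<0$ to $q\ge0$, so assume $q\ge0$ and take $e=1$. Set $\widehat B_k=B_k$ for $k<q$ and $\widehat B_k=B_{k+2}$ for $k\ge q$. Let $\widehat f$ have these second differences and agree with $f$ for $k\le q$. Neighbouring sums in $\widehat B$ are at most $\omega$, because the only new one is
\[
B_{q-1}+B_{q+2}=(B_{q-1}+B_q)+(B_{q+1}+B_{q+2})-\omega\le\omega .
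\]
For $k\ge q+1$ the function $f(k)-\widehat f(k-2)$ is affine with slope $\omega$. Write it as $\omega(k-\phi)-\omega$. Let $A(k)$ be the second entry of \eqref{eq:one} minus the first. Then
\[
A(k+1)-A(k)=\omega-\widehat B_{k-1}-\widehat B_k\ge0,\quad A(q+1)=B_q-B_{q+2}\ge0,\quad A(q)=B_{q-1}+B_q-\omega\le0 .
\]
So the first entry is maximal for $k\le q$, and the second for $k\ge q+1\ge1$. All the assertions follow.
\end{proof}

\begin{prop}\label{prop:undress}
Iterate Lemma~\ref{lem:one} for as long as possible, obtaining $f=f_0,f_1,\dots$ and $(\omega_j,\phi_j,e_j)$. Then $\omega_1\ge\omega_2\ge\cdots$, and $\omega_j\to0$ if the iteration does not end. The $f_N$ converge pointwise to a finite function $f_\infty$, whose second differences $B^\infty_k$ tend to zero and satisfy $B^\infty_k+B^\infty_{k+1}\le0$. Moreover,
\begin{equation}\label{eq:slow}
f(k)=\sup_\eps\Big(f_\infty\big(k-2n(\eps)\big)+\sum_j\eps_j\omega_j(k-\phi_j)-\sum_{j,l}\eps_j\eps_l\min(\omega_j,\omega_l)\Big),
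\end{equation}
where $\eps$ is finitely supported and $\eps_j\in\{0,e_j\}$.
\end{prop}
\begin{proof}
The masses decrease by the preceding proof. Composing \eqref{eq:one} $N$ times therefore gives \eqref{eq:slow} with $f_N$ in place of $f_\infty$ and with $j,l\le N$. In this finite formula the maximum is attained at some $\eps$ with $|k-2n(\eps)|\le|k|$. If the iteration ends, we are done.

Suppose that it does not end. Step $j$ deletes an entry of $B$ of size at least $\omega_j/2$, so $\omega_j\to0$. The $f_N$ decrease with $N$, they satisfy $f_N(0)=f(0)$, and their second differences are bounded by $\max|B_k|$. Thus $f_N(1)$ and $f_N(-1)$ are bounded above and their sum is bounded below. Both are therefore bounded, and hence so is $f_N(k)$ for each $k$. So $f_N\downarrow f_\infty$, with finite limit.

The neighbouring sums at stage $N$ are at most $\omega_{N+1}$, so those of $B^\infty$ are at most 0. For $\eta>0$, the number of entries of modulus greater than $\eta$ never increases. It is therefore finite in the limit, and $B^\infty_k\to0$.

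Since $f_\infty\le f_N$, the supremum in \eqref{eq:slow} is at most $f(k)$. Using the maximiser at stage $N$, it is at least $f(k)-\max_{|k'|\le|k|}\big(f_N(k')-f_\infty(k')\big)$, which tends to $f(k)$.
\end{proof}

\section{The Cauchy problem for udKdV}\label{sec:cauchy}

\begin{thm}\label{thm:main}
Formulae \eqref{eq:main} and \eqref{eq:sT}, at $t=0$, define a bijection from spectral data $(D,f)$ onto admissible initial potentials. Every admissible real initial state has exactly one solution of \eqref{eq:udkdv}, and it is given for all $i,t\in\Z$ by \eqref{eq:main} and \eqref{eq:sT}.
\end{thm}
\begin{proof}
Let $(D,f)$ be spectral data. By \eqref{eq:hU} and Proposition~\ref{prop:bij}, the resulting potential $s^0$ has the admissible profile $S_D$ and the nodes $x^0_i$. It is therefore admissible, and it determines $D$. It then also determines
\begin{equation}\label{eq:lambda}
\lambda(x)=\max\{i:x^0_i\le x\}-\nu^0(x),
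\end{equation}
and hence $f$, up to a constant on each parity class. Adding $c$ to $f$ on the odd integers adds $2c$ to $R$, and so adds $(-1)^ic$ to $s^0_i$ by \eqref{eq:s}. This proves injectivity.

Conversely, let $s$ be an admissible potential, with profile $S$ and nodes $x^0_i$. Let $D$ be the admissible data with $S_D=S$, and define $\lambda$ by \eqref{eq:lambda}. Every corner of $S$ is a node and $\nu^0$ has unit jumps, so $\lambda$ is weakly increasing. It thus comes from a slow part $f$, which is compatible with $D$ because $\nu^0+\lambda$ is unbounded in both directions. By \eqref{eq:hU}, the potential $s^0$ of $(D,f)$ satisfies $s^0_i+s^0_{i+1}=s_i+s_{i+1}$. Hence $s_i-s^0_i=(-1)^ic$ for some $c$. Adding $c$ to $f$ on the odd integers gives $s^0=s$.

The last assertion follows from Propositions~\ref{prop:sol} and~\ref{prop:unique}(i).
\end{proof}

In \eqref{eq:main} the data are computed once, at $t=0$. The next statement says what happens if they are recomputed at another time, or with another constant in the potential.

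\begin{cor}
Let $s^0$ have spectral data $(D,f)$, let $\delta$ be the cut of $D$ at $(y,t)$, and put $a=t+2n(\delta)$. Then the potential $s^t-y/2$ has spectral data
\[
\omega'_j=\omega_j,\qquad\phi'_j=\phi_j+(\omega_j-1)t-y-2\sum_k\delta_k(\omega_k-\omega_j)_+,\qquad f'(k)=f(k-a)+\tfrac12\big(a+\gamma(0)\big)k .
\]
In particular, the multiset of masses, and the sequence $B$ up to translation, depend only on the state and are conserved.
\end{cor}
\begin{proof}
These are spectral data by Remark~\ref{rem:stable}. Up to a constant, $\beta'(k)=\beta(k-a)+\frac12\gamma(0)k$. Substituting \eqref{eq:shift} in \eqref{eq:conv} gives $\sigma^{t+v}_i=\sigma'^{\,v}_i-\frac12\gamma(0)i+\frac12yv+\text{const}$. Hence $s^t=s'^{\,0}+y/2$.
\end{proof}

\begin{thm}\label{thm:decay}
Let $U^0_i\to0$ as $|i|\to\infty$. There are a finite or infinite sequence of masses $\omega_1\ge\omega_2\ge\dots>0$ \textup{(}tending to zero if infinite\textup{)}, phases $\phi_j$, signs $e_j$ and a function $f_\infty:\Z\to\R$, such that the solution has the $T$-function
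\begin{equation}\label{eq:full}
T^t_i=\sup_\eps\Big(f_\infty\big(i-t-2n(\eps)\big)+\sum_j\eps_j\big(\kappa_j(i-\phi_j)-\omega_jt\big)-\sum_{j,k}\eps_j\eps_k\min(\omega_j,\omega_k)\Big).
\end{equation}
Here $\kappa_j=\min(1,\omega_j)$, and $\eps$ is finitely supported with $\eps_j\in\{0,e_j\}$. The second differences of $f_\infty$ form a soliton-free background: $B^\infty_k\to0$ and $B^\infty_k+B^\infty_{k+1}\le0$. If $U^0$ has finite support, then so does $B^\infty$, and there are finitely many solitons.
\end{thm}
\begin{proof}
The state is admissible, and its profile has finitely many corners since $h_i-h_{i-1}\to1$. So $D$ is finite and, by compatibility, $f$ is finite on $\Z$. By Remark~\ref{rem:B}, the two tails of $B$ are translates of those of $U^0$. Thus Proposition~\ref{prop:undress} applies, and it produces masses not exceeding 1.

Substitute \eqref{eq:slow} in \eqref{eq:main}. The shift in the argument of $f$ produces a term $-2\eps_j\eps_k\omega_j$ for each slow soliton $j$ and each $k\in J$. Since $\omega_j=\min(\omega_j,\omega_k)$, we obtain \eqref{eq:full} after renumbering. For finite support the iteration ends, because each step deletes a positive entry of $B$.
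\end{proof}

\begin{rem}
Let $\widehat T$ be \eqref{eq:full} with the heaviest soliton omitted. Separating the two values of $\eps_1$ gives
\[
T^t_i=\max\big(\widehat T^t_i,\ \widehat T^{t+2e_1}_i+e_1(\kappa_1(i-\phi_1)-\omega_1t)-\omega_1\big).
\]
Up to gauge and a shift of time and phase, this is the dressing transformation of \cite{N1,NGW}. By Theorem~\ref{thm:main} and Remark~\ref{rem:stable}, any soliton of mass greater than 1 can be removed from, or added to, an admissible state, whether or not it is the heaviest.
\end{rem}

\begin{exa}
We take the final example of \cite{NGW}, with $h_i=i$ for $i\le3$. A bar denotes a negative number, and $\bullet$ marks a site deleted according to Remark~\ref{rem:B}.
\[
\setlength{\arraycolsep}{3pt}\renewcommand{\arraystretch}{1.4}
\begin{array}{r|ccccccccccccccccccc}
i&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\\hline
U^0_i&0&\frac23&\frac23&\overline{\frac12}&1&\frac12&1&1&0&0&\overline{\frac13}&1&1&1&\overline1&1&1&1&0\\
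h_i&3&\frac{10}3&3&\frac{23}6&\frac{13}3&\frac{23}6&\frac{10}3&\frac73&\frac73&\frac{10}3&\frac{14}3&5&4&3&4&5&4&3&3\\
B&0&\bullet&\bullet&\overline{\frac12}&\bullet&\frac12&0&\bullet&0&0&\overline{\frac13}&\bullet&0&\bullet&\overline1&\bullet&0&\bullet&0
\end{array}
\]
The corners are at $\frac{10}3,\frac{11}3,5,7,\frac{29}3,\frac{35}3,\frac{41}3,\frac{47}3$. In the procedure of Lemma~\ref{lem:finite}, one pair collides at time $\frac13$ and three pairs collide at time 2. This gives
\[
D=\{(\tfrac43,3),(3,\tfrac73),(3,3),(3,3)\}.
\]
One application of Lemma~\ref{lem:one} removes a soliton of mass $\frac12$ and leaves the background $\overline{\frac12},0,0,\overline{\frac13},0,\overline1$. The masses and the background agree with those in \cite{NGW}, where the phases are normalised differently.
\end{exa}

\begin{exa}
Let $U^0_i=2$ when $5\mid i$ and $U^0_i=0$ otherwise, with $h_1=0$. The corners are $z_{2n-1}=5n-2$ and $z_{2n}=5n$, and they collide at time 2 at position $n$. Hence $D=\{(3,n):n\in\Z\}$. The slow part has $B_k=-1$ for $k\equiv1\pmod3$ and $B_k=0$ otherwise, with $f(1)=0$ and $f(2)=\frac12$. Maximising \eqref{eq:main} first at fixed $n(\eps)$ gives
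\[
T^t_i=\max_{n\in\Z}\big(f(i-t-2n)+n(i-3t)-\tfrac12n(7n+1)\big).
\]
This is an infinite train of solitons of mass 3 on a periodic background.
\end{exa}

\section{Conclusions}

The Cauchy problem for udKdV over $\R$ is solved by \eqref{eq:main} for every admissible state, and the spectral data are subject only to \eqref{eq:adm} and to the conditions on the slow part. By Proposition~\ref{prop:unique}(ii), this accounts for all solutions in which $h^t_i\to\pm\infty$ as $i\to\pm\infty$ at each time.

There are two limitations. We do not treat critical solutions for which $h$ fails to diverge, such as periodic ones of density exactly $\frac12$. Also, without decay we leave the solitons of mass at most 1 inside $f$. Some hypothesis is needed to undress these: a strictly increasing state with values in $(0,\frac14)$ has no neighbouring pair of maximal sum.

\appendix
\section{Proof of Lemma~\ref{lem:cuts}}\label{app}

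\paragraph{Part (i).} Let $\delta$ and $\delta'$ be the cuts at $(y,0)$ and $(y',0)$, where $y\le y'$. Induction over their supports in order of decreasing mass, using \eqref{eq:cut}, gives $\delta\le\delta'$. The cut at $(0,0)$ is zero. So for $y>0$ the functions $\gamma^\pm$ belonging to $(\pm y,0)$ satisfy $\gamma^+\ge y$ and $\gamma^-\le-y$, and
\begin{equation}\label{eq:Dy}
D_y=\{(\omega_j,\phi_j):\gamma^-(\ell_j)<\phi_j\le\gamma^+(\ell_j)\}.
\end{equation}
The first two assertions follow. The third holds because $D_{y'}$ contains the supports of both cuts.

\paragraph{Part (ii).} Follow the construction of $S_D$ by the moves \eqref{eq:moves}. At stage $u$, with $u$ decreasing to 0, the solitons present are those with $\ell_j\ge u$, and their parameters are $\ell_j-u$. Let $\delta$ be either of the two cuts, and put $N=\sum_{\ell_k\ge u}\delta_k$. We claim that at every stage
\[
\nu^0(\gamma(u))=2N,\qquad\text{that is,}\qquad z_{2N}\le\gamma(u)<z_{2N+1}.
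\]
This holds before the first insertion. A growth by $v$ displaces both $\gamma$ and $z_{2N}$ by $2Nv$, and displaces $z_{2N+1}$ by $(2N+1)v$. The insertion of $j$ changes $\nu^0(\gamma(\ell_j))$ by $2\delta_j$, by \eqref{eq:moves} and \eqref{eq:cut}. This proves the claim, and shows that no corner enters or leaves $(\gamma^-,\gamma^+]$ during a growth.

By \eqref{eq:Dy}, the pairs inserted in this interval are exactly those of $D_y$. Since $\gamma^-<0<\gamma^+$, the other insertions do not change the labels of the corners in the interval. These corners therefore move exactly as in the construction of $S_{D_y}$. So the corners of $S_{D_y}$ are those of $S_D$ in $(\gamma^-(0),\gamma^+(0)]$. By Lemma~\ref{lem:shift}, this interval is $(a_-(y),a_+(y)]$. As $S_D$ has right slope 1 at both its endpoints, these are also the corners of $(S_D)^{[y]}$.

\paragraph{Part (iii).} Let $D$ be admissible. Given $(y,t)$, take $K_\pm$ from \eqref{eq:adm} for some $\bar y>\max(|y|,|t|)$. Take the cut at $(y,t)$ of the finite data indexed by $K_+\cup K_-$. For $j\in J_\pm\setminus K_\pm$ we have
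\[
\pm\gamma(\ell_j)\le\bar y\,\omega_j+2\sum_{k\in K_\pm}(\ell_k-\ell_j)_+<|\phi_j| ,
\]
so this cut, extended by zero, is a cut of $D$. If $j$ is a heaviest member of $D_y$, then $\gamma^\pm(\ell_j)=\pm y$, so $|\phi_j|\le y$. For any $\eta>0$, all but finitely many $j$ have $\ell_j<\eta|\phi_j|$. Hence $L(y)=o(y)$.

Conversely, suppose that the cuts exist and $L(y)=o(y)$. Given $y$, choose $Y$ such that $r>y(1+L(r+1))$ for all $r\ge Y$. Let $K_\pm$ be the supports of the cuts at $(\pm Y,0)$. For $j\in J_\pm\setminus K_\pm$, \eqref{eq:Dy} gives
\[
|\phi_j|\ge Y+2\sum_{k\in K_\pm}(\ell_k-\ell_j)_+ .
\]
If $\ell_j\le L(Y)$, then $Y>y\omega_j$, and \eqref{eq:adm} follows. If $\ell_j>L(Y)$, the sum vanishes. In that case part (i) gives $\ell_j\le L(|\phi_j|+1)$, so $|\phi_j|>y\omega_j$, which is again \eqref{eq:adm}. \qed

\end{document}
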